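\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Finite Time Blow-up for Reaction Diffusion Systems\\ with Mass Transport Type Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a mass conserving system in which $u$ diffuses in a domain, while $v$ diffuses on the boundary and is converted there into $u$ at the rate $u^pv^q$. Sharma and Morgan asked whether solutions are global when $p=q=2$. We show that they can blow up in finite time, on every smooth planar domain and on every smooth domain of revolution. The exponent $p=2$ is critical. All solutions are global for $p<2$, and this extends to systems with any number of components. For $p>2$, blow-up occurs on every smooth domain and with arbitrarily small $v$.
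\end{abstract}

\section{Introduction}

Many reactions in a cell take place on the membrane and release their products into the cytoplasm. Such processes lead to systems of the form
\begin{equation}\label{gen}
\begin{aligned}
u_t&=D\Delta u+H(u) && x\in\Omega,\quad t>0,\\
v_t&=\tilde D\Delta_Mv+F(u,v) && x\in M,\quad t>0,\\
D\frac{\partial u}{\partial\eta}&=G(u,v) && x\in M,\quad t>0,
\end{aligned}
\end{equation}
with nonnegative initial data $u_0,v_0$. Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with smooth boundary $M$ and outward normal $\eta$. The operator $\Delta_M$ is the Laplace Beltrami operator, and $D,\tilde D$ are positive diagonal matrices. The basic question is which structural conditions on the reactions prevent blow-up.

If two components diffuse in the same domain with no-flux boundary conditions, there is a classical answer. Control of mass is not enough by itself, as the examples of Pierre and Schmitt \cite{PS} indicate. For polynomial reactions, however, it is enough as soon as one of the components is bounded. See Masuda \cite{Ma}, Hollis, Martin and Pierre \cite{HMP}, and the survey \cite{Pi}. Blow-up with a bounded reactant has been obtained by supplying the reactant through the boundary \cite{BL}, or by using superexponential rates \cite{Wa}.

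Sharma and Morgan \cite{SM} proved that solutions of \eqref{gen} are global if the reactions are quasi-positive, $F$ is polynomially bounded above, and $H$, $F+G$ and $G$ are linearly bounded above. They asked whether the linear bound on $G$ can be placed on $F$ instead. Their test problem \cite[Section 7, Example 3]{SM} is the case $p=q=2$, $d=\tilde d=1$ of
\begin{equation}\label{sys}
\begin{aligned}
u_t&=d\Delta u && x\in\Omega,\quad t>0,\\
v_t&=\tilde d\Delta_Mv-u^pv^q && x\in M,\quad t>0,\\
d\frac{\partial u}{\partial\eta}&=u^pv^q && x\in M,\quad t>0.
\end{aligned}
\end{equation}
This system conserves $\int_\Omega u+\int_Mv$, and $v$ is bounded by the maximum principle. In \cite{MS} the same authors showed that, under a balancing condition, a bound on the interior component implies global existence, and they left the opposite direction open. The general existence theorems of Morgan and Tang \cite{MT} and of Yang and Tang \cite{YT} require the first boundary flux to have order less than $1+\frac1n$.

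We answer these questions. For $p=2$ and all $q\ge1$, $d,\tilde d>0$, solutions of \eqref{sys} blow up whenever $u_0$ is sufficiently uneven along $M$ and $v_0$ is sufficiently large. We prove this on all planar domains, and for rotationally symmetric domains and data when $n\ge3$. Hence the theorem of Hollis, Martin and Pierre fails for \eqref{gen}, already for a closed system with one mass action reaction. We also determine what remains true. The linear bound can be moved from $G$ to $F$ if $G$ has order $p<2$ in $u$, and it cannot for any $p\ge2$.

The case $p=2$ is delicate because the flat problem is invariant under
\[(u,v)\mapsto(\lambda u,v)(\lambda x,\lambda^2t).\]
A self-similar singularity would consume the same amount of $v$ on every dyadic scale, and would exhaust $v$ before it could form. Indeed, radial solutions in a ball are global, however large they are. So we do not construct a singular solution. We assume that the solution stays bounded for a short time, and prove two incompatible statements. The first says that once $v$ is depleted near one point, it is depleted on all of $M$ almost at once. The second says that $v$ cannot be depleted at a place where $u$ starts out small, because a reaction front arriving there would have to exceed every finite speed.

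Several ingredients have familiar origins. Blow-up through an accelerating front is known for the supercooled Stefan problem \cite{Sh}. Lemma \ref{kap} adapts the iteration of Duhamel's formula used for semilinear heat equations \cite{We}. Proposition \ref{prot} is in the spirit of the nondegeneracy theorem of Giga and Kohn \cite{GK}, although its proof is different. The existence results use Hedberg's splitting of a potential into a near and a far part \cite{He}.

\section{Notations, Definitions and Preliminary Estimates}

\subsection{Basic Notation}
We put $m=n-1$ and assume $p,q\ge1$. We take $M$ to be connected; see Remark \ref{conn}. For $x,y\in M$, $|x-y|$ is the geodesic distance, which is comparable to the Euclidean one. The geodesic ball $B(x,\rho)\subset M$ has surface measure comparable to $\rho^m$ for $\rho\le1$. We write $\Omega(x,R)$ for the intersection of $\Omega$ with a Euclidean ball, and
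\[Q(x,t,\rho)=B(x,\rho)\times(t-\rho^2,t).\]
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega,d,\tilde d,p,q$.

Initial data are \emph{admissible} if they are nonnegative, of class $C^2$, and satisfy the boundary condition. The reactions are \emph{quasi-positive} if, for nonnegative arguments, $F_i\ge0$ when $v_i=0$, and $G_j,H_j\ge0$ when $u_j=0$. We use the following result of \cite[Theorem 3.2 and Corollary 6.3]{SM}. For locally Lipschitz, quasi-positive reactions and admissible data, \eqref{gen} has a unique maximal classical solution on $[0,T_{\max})$. It is nonnegative and continuous up to $t=0$, and it is unbounded if $T_{\max}<\infty$.

\begin{definition}
If $n\ge3$, a domain or function is \emph{symmetric} if it is invariant under all rotations about the $x_n$ axis. The \emph{orbit} of a point is the set of its images under these rotations. If $n=2$, every domain and function is called symmetric, and orbits are single points.
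\end{definition}

By uniqueness, symmetric data give symmetric solutions.

\subsection{Preliminary Estimates}
Let $N$ be the Neumann heat kernel of $d\Delta$ on $\overline\Omega$, and $P$ the heat kernel of $\tilde d\Delta_M$. Both are symmetric in $x,y$ and have integral one. For $0<t\le1$,
\begin{equation}\label{gauss}
ct^{-n/2}e^{-C|x-y|^2/t}\le N(x,y,t)\le Ct^{-n/2}e^{-c|x-y|^2/t},\qquad
0\le P(x,y,t)\le Ct^{-m/2}e^{-c|x-y|^2/t}.
\end{equation}
See \cite{Da} for the upper bounds and \cite{CK} for the lower bound. For $g\ge0$ on $M\times(0,T)$, extended by zero, we write $g(E)=\iint_Eg\,d\sigma\,dt$ and
\[\cN g(x,t)=\int_0^t\!\!\int_MN(x,y,t-s)g(y,s)\,d\sigma\,ds .\]
We define $\cP g$ in the same way using $P$. Thus $\cN g$ solves the heat equation in $\Omega$ with flux $g$, and $\cP g$ solves the heat equation on $M$ with source $g$, both with zero initial data. The \emph{contributions} of a set $E$ to $\cN g$ and $\cP g$ are $\cN(g1_E)$ and $\cP(g1_E)$.

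\begin{lemma}\label{ker}
Let $x\in M$, $0<t\le1$ and $\rho>0$.
\begin{enumerate}
\item[(a)] Suppose $g\le S$ on a set $E$ whose times lie in an interval of length $\rho^2$. Then $E$ contributes at most $CS\rho$ to $\cN g(x,t)$ and at most $S\rho^2$ to $\cP g(x,t)$.
\item[(b)] If $g(Q(x,t,R))\le aR^m$ for all $R\ge\rho$, then the complement of $Q(x,t,\rho)$ contributes at most $Ca/\rho$ to $\cN g(x,t)$.
\item[(c)] Suppose $\rho\le1$, $g$ vanishes before time $t-4\rho^2$, and $g(B(y,\rho)\times(0,t))\le a\rho^m$ for all $y\in M$. If $K\ge1$ and $g$ vanishes over $B(x,K\rho)$, then
\[\rho\,\cN g(x,t)+\cP g(x,t)\le Cae^{-cK^2}.\]
If instead $g$ vanishes after time $t-\rho^2/2$, then $\cP g(x,t)\le Ca$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\int_MN(x,y,s)\,d\sigma(y)\le Cs^{-1/2}$ and $\int_MP\,d\sigma=1$. For (b), use $N(x,y,s)\le C(|x-y|+\sqrt s)^{-n}$ and sum over $R=2^k\rho$. In both cases of (c), we have $\rho N+P\le C\rho^{-m}e^{-c|x-y|^2/\rho^2}$ on the support of $g$. Now sum over a cover of $M$ by balls of radius $\rho$ with bounded overlap.
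\end{proof}

\begin{lemma}\label{fuel}
Suppose $v\ge0$ solves $v_t=\tilde d\Delta_Mv+g_1-g_2$ on $M\times(0,t)$, where $g_1,g_2\ge0$. Then for $\rho\le1$,
\[g_2(Q(x,t,\rho))\le C\rho^m\sup v+g_1(Q(x,t,2\rho)).\]
\end{lemma}

\begin{proof}
Take $0\le\chi\le1$ supported in $B(x,2\rho)$, with $\chi=1$ on $B(x,\rho)$ and $|\Delta_M\chi|\le C\rho^{-2}$. Multiply the equation by $\chi$ and integrate over $M\times((t-\rho^2)_+,t)$.
\end{proof}

\section{Statements of Main Results}

Our principal result concerns the critical exponent.

\begin{theorem}\label{main}
Let $p=2$ and let $\Omega$ be symmetric. There exist $\beta,C_0>0$, depending only on $\Omega,d,\tilde d,q$, with the following property. Let $R,b,b'>0$ and $x_1,x_2\in M$, with $x_2$ off the axis if $n\ge3$. Then there is $A_0$ such that, if $A\ge A_0$ and symmetric admissible data satisfy
\[\tfrac A2\le v_0\le A\ \text{ on }M,\qquad u_0\le b'\ \text{ in }\Omega,\qquad u_0\ge b\ \text{ in }\Omega(x_1,R),\qquad u_0\le\beta b\ \text{ in }\Omega(x_2,R),\]
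then the solution of \eqref{sys} satisfies
\[T_{\max}\le C_0(bA^q)^{-2}\qquad\text{and}\qquad\limsup_{t\to T_{\max}^-}\|u(\cdot,t)\|_{\infty,\Omega}=\infty.\]
\end{theorem}

Smooth positive data of this kind are constructed in Section 7. The next statement shows that neither the largeness of $v_0$ nor the unevenness of $u_0$ can be dropped.

\begin{proposition}\label{small}
Let $p=2$. There is $a_0>0$, depending only on $\Omega,d,\tilde d,q$, such that the solution of \eqref{sys} is global for all admissible data with $v_0\le a_0$. It is also global if $\Omega$ is a ball and the data are admissible and radial.
\end{proposition}

Above the critical exponent we need no symmetry, and $v_0$ may be arbitrarily small.

\begin{theorem}\label{super}
Let $p>2$. There is $C_0>0$, depending only on $\Omega,d,\tilde d,p,q$, with the following property. Let $x_1\in M$ and $0<R\le1$. Suppose admissible data satisfy $\frac A2\le v_0\le A$ on $M$ and $u_0\ge b$ in $\Omega(x_1,R)$, where
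\[A^{q+1}b^{p-2}\ge C_0\qquad\text{and}\qquad A^qb^{p-1}R\ge C_0.\]
Then the solution of \eqref{sys} blows up, and $T_{\max}\le C_0(A^qb^{p-1})^{-2}$.
\end{theorem}

For the general system \eqref{gen}, we say that $V'_{i,j}$ holds if there are $\lambda,\Lambda>0$ and a nondecreasing function $\varphi\ge0$ such that, for all nonnegative arguments,
\begin{itemize}
\item[($V'_{i,j}1$)] $\lambda F_i+G_j\le\Lambda(u_j+v_i+1)$ and $H_j\le\Lambda(u_j+1)$,
\item[($V'_{i,j}2$)] $F_i\le\Lambda(u_j+v_i+1)$,
\item[($V'_{i,j}3$)] $G_j\le\varphi(|v|)(|u|+1)^p$.
\end{itemize}
This is condition $V_{i,j}$ of \cite{SM} with the roles of $F_i$ and $G_j$ exchanged, and with the order of growth in $u$ recorded.

\begin{theorem}\label{sub}
Suppose $F,G,H$ are locally Lipschitz and quasi-positive. Suppose every index $i$, and every index $j$, belongs to a pair for which $V'_{i,j}$ holds with $p<2$. Then \eqref{gen} has a unique nonnegative global solution for all admissible data.
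\end{theorem}

System \eqref{sys} satisfies $V'_{1,1}$. So the conclusion of Theorem \ref{sub} fails for every $p\ge2$, in every dimension $n\ge2$.

\begin{remark}\label{conn}
If $M$ is not connected, Theorems \ref{main} and \ref{super} apply on any one component, with $v_0=0$ on the others. Theorem \ref{sub} and Proposition \ref{small} do not use connectedness.
\end{remark}

Sections 4 and 5 contain the estimates needed for blow-up. The results above are proved in Section 6.

\section{Estimates at Points Where $v$ Is Not Depleted}

In this section $p\ge2$, $\frac A2\le v_0\le A$, and $T<\min\{1,T_{\max}\}$. Set
\[\alpha=\frac1{p-1},\qquad\gamma=1-\alpha,\qquad\eps=A^{-1-q\alpha},\qquad U=A^{q\alpha}u,\qquad V=\frac vA,\qquad\mu=U^pV^q.\]
Note that $\gamma=0$ if $p=2$ and $\gamma>0$ if $p>2$. On $M\times[0,T]$ we have $0\le V\le1$ and
\[U=U^{[0]}+\cN\mu,\qquad V=V^{[0]}-\eps\cP\mu,\]
where $U^{[0]}\ge0$ and $V^{[0]}\ge\frac12$ are the solutions without reaction. We write $U^{[s]}$ and $V^{[s]}$ for the same expressions with $\mu$ replaced by zero after time $s$. For $s\le0$ these are $U^{[0]}$ and $V^{[0]}$. Lemma \ref{fuel} gives
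\begin{equation}\label{crude}
\mu(Q(x,t,\rho))\le C\eps^{-1}\rho^m .
\end{equation}
By \eqref{crude} and Lemma \ref{ker}(c), there is a constant $K_0\ge3$ such that, for $\rho\le1$,
\begin{equation}\label{tail}
(M\setminus B(y,K_0\rho))\times(t-\rho^2,t)\ \text{ contributes at most }\tfrac1{16}\text{ to }\eps\cP\mu(\cdot,t)\text{ on }B(y,2\rho).
\end{equation}

We call a point of $M\times[0,T]$ \emph{fresh} if $V\ge\frac14$ there. All points with $t=0$ are fresh. In the past of a fresh point, the factor $\eps^{-1}$ in \eqref{crude} can be removed.

\begin{lemma}\label{kap}
There is a constant $L\ge1$ such that the following hold at every fresh point $(x_*,t_*)$.
\begin{enumerate}
\item[(a)] For $K\ge1$ and $\rho>0$, $\ \mu\big(B(x_*,K\rho)\times(t_*-K^2\rho^2,t_*-\rho^2)\big)\le C_K\rho^{m+\gamma}$.
\item[(b)] If $t_*>0$, the infimum of $U$ over $B(x_*,L\sqrt{t_*})\times(0,t_*)$ is at most $Ct_*^{-\alpha/2}$.
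\end{enumerate}
\end{lemma}

\begin{proof}
For $0<s\le t_*$ we have $\frac14\le\int_MP(x_*,y,s)V(y,t_*-s)\,d\sigma$. Choose $L$ so that the integral of $P$ outside $B(x_*,L\sqrt s)$ is at most $\frac1{16}$. Since $V\le1$ and $P\le Cs^{-m/2}$, it follows that $V(\cdot,t_*-s)\ge\frac18$ on a subset of $B(x_*,L\sqrt s)$ of measure at least $cs^{m/2}$.

For $0<r\le\sqrt{t_*}$, put
\[Z_r=B(x_*,Lr)\times(t_*-r^2,t_*-r^2/2),\qquad\theta(r)=r^\alpha\inf_{Z_r}U.\]
Then $\mu(Z_r)\ge c\,\theta(r)^pr^{m+2-\alpha p}=c\,\theta(r)^pr^{n-\alpha}$. By \eqref{gauss}, $U\ge cr^{-n}\mu(Z_r)$ on $Z_{r/2}$. Hence $\theta(r/2)\ge c_1\theta(r)^p$. If $c_1\theta(r)^{p-1}>1$ for some $r$, then $\theta(2^{-k}r)$ increases with $k$. This is impossible, because $U$ is bounded and so $\theta(2^{-k}r)\to0$. Thus $\theta\le C$, and $r=\sqrt{t_*}$ gives (b).

In (a) we may assume $\rho^2<t_*$. By \eqref{gauss}, on $Z_{\rho/\sqrt2}$ the function $U$ is at least $c_K\rho^{-n}$ times the mass to be estimated. Since $n-\alpha=m+\gamma$, the bound on $\theta$ gives (a).
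\end{proof}

Let $\kappa\in(0,\frac1{32}]$. It will be fixed after Lemma \ref{wide}, and until then $C$ does not depend on it.

\begin{definition}
Let $(x_*,t_*)$ be fresh and $0<r\le1$. The point \emph{spreads at scale $r$} if, for every $y\in B(x_*,r)$, there is $y'\in B(y,r/4)$ such that $(y',(t_*-\kappa r^2)_+)$ is fresh. The point is \emph{supplied at scale $r$} if
\[V^{[t_*-r^2]}\ge\tfrac38\quad\text{on}\quad E_r:=B(x_*,2r)\times[(t_*-r^2/2)_+,t_*].\]
\end{definition}

Spreading is automatic when $\kappa r^2\ge t_*$. Informally, it says that depletion travels with speed at least of order $1/(\kappa r)$. We record two consequences of the definitions.

First, let $(x_*,t_*)$ be fresh, and suppose every fresh point over $B(x_*,2W)$ spreads at scale $r$. Then
\begin{equation}\label{chain}
B(y,r)\times[t_*-2\kappa rW,t_*]\ \text{ contains a fresh point for every }y\in B(x_*,W).
\end{equation}
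Indeed, suppose $(x',t')$ is fresh and $r\le|x'-y|<W$. Apply the definition to the point at distance $3r/4$ from $x'$ on a shortest geodesic to $y$. The new fresh point is closer to $y$ by at least $r/2$, and earlier by at most $\kappa r^2$. Starting from $(x_*,t_*)$, we need at most $2W/r$ such steps.

Second, for any $x_*\in M$,
\begin{equation}\label{gap}
\begin{gathered}
\text{if every fresh point over $x_*$ is supplied at arbitrarily small scales,}\\
\text{then }V(x_*,t)\ge\tfrac38\text{ for }0\le t\le T.
\end{gathered}
\end{equation}
Indeed, at such a point $V\ge V^{[t_*-r^2]}-\eps r^2\sup\mu$, so $V\ge\frac38$ there. The continuous function $V(x_*,\cdot)$ therefore omits $[\frac14,\frac38)$, and its initial value is at least $\frac12$.

\begin{lemma}\label{spread}
There is $\eps_1>0$, depending on $\kappa$, such that if $\eps r^\gamma\le\eps_1$, then every fresh point that is supplied at scale $r$ spreads at scale $r$.
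\end{lemma}

\begin{proof}
We may assume $t=t_*-\kappa r^2>0$. Let $g$ be the restriction of $\mu$ to $B(x_*,K_0r)\times(t_*-r^2,t)$. By \eqref{tail},
\[V(\cdot,t)\ge\tfrac38-\tfrac1{16}-\eps\cP g(\cdot,t)\quad\text{on }B(x_*,2r).\]
The integral of $\cP g(\cdot,t)$ over $M$ equals the mass of $g$. By Lemma \ref{kap}(a) with $\rho=\sqrt\kappa\,r$, this is at most $C_\kappa r^{m+\gamma}$. So the mean of $\eps\cP g(\cdot,t)$ over $B(y,r/4)$ is at most $C_\kappa\eps r^\gamma\le\frac1{16}$, and $V(\cdot,t)\ge\frac14$ somewhere in this ball.
\end{proof}

We now use spreading at large scales to estimate the supply at the next smaller scale. Assume from now on that $T\le\kappa^6$. Call $r$ \emph{dyadic} if $r=2^{-k}$ for an integer $k\ge0$. Fix a closed set $X\subset M$ and put
\[X_r=\{x\in M:\dist(x,X)<\sqrt r\}.\]
Let $\cS(r)$ be the following statement: for every dyadic $r'\ge r$, every fresh point over $X_{r'}$ spreads at scale $r'$. It holds whenever $\kappa r^2\ge T$.

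\begin{lemma}\label{wide}
Let $r$ be dyadic and assume $\cS(2r)$. Let $(x_*,t_*)$ be fresh with $x_*\in X_r$. For $r\le\rho\le\sqrt T$, put
\[I_\rho=(t_*-4\rho^2,t_*-\rho^2),\qquad W(\rho)=\frac18\min\Big\{\rho^{2/3},\frac{\rho^2}{\kappa r}\Big\}.\]
\begin{enumerate}
\item[(a)] $\mu(B(y,2\rho)\times I_\rho)\le C\rho^{m+\gamma}$ for every $y\in B(x_*,W(\rho))$.
\item[(b)] $M\times I_\rho$ contributes at most $C(\eps\rho^\gamma+\rho^{1/3}+\kappa r/\rho)$ to $\eps\cP\mu$ on $E_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W(\rho)$, and let $r'$ be the smallest dyadic number with $r'\ge\max\{2r,\rho^{4/3}\}$. Either $r'=2r$ or $r'<2\rho^{4/3}$. In both cases
\[r'\le2\rho,\qquad2\kappa r'W\le\rho^2/2,\qquad2W\le\sqrt{r'}/4.\]
Since $\sqrt r+\sqrt{r'}/4<\sqrt{r'}$, we have $B(x_*,2W)\subset X_{r'}$. By \eqref{chain} at scale $r'$, there is a fresh point in $B(y,2\rho)\times[t_*-\rho^2/2,t_*]$. Lemma \ref{kap}(a) at that point, with $K=6$ and $\rho/\sqrt2$ in place of $\rho$, gives (a).

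For (b), the part of $M\times I_\rho$ over $B(x_*,W)$ contributes at most $C\eps\rho^\gamma$, by (a) and the last assertion of Lemma \ref{ker}(c). Since $r\le\rho\le\kappa^3$, we have $W\ge\rho/(8\kappa)\ge4\rho$. So the remaining part is at distance at least $W/2$ from $B(x_*,2r)$. By \eqref{crude} and Lemma \ref{ker}(c), it contributes at most
\[Ce^{-cW^2/\rho^2}\le C\rho/W\le C(\rho^{1/3}+\kappa r/\rho).\qedhere\]
\end{proof}

The sum of $\rho^{1/3}+\kappa r/\rho$ over $\rho=2^kr\le\kappa^3$, $k\ge0$, is at most $C\kappa$. We now fix $\kappa$ so small that these terms in (b) add up to at most $\frac1{32}$. The intervals $I_\rho$ with $\rho=2^kr\le\bar\rho$ cover $(t_*-\bar\rho^2,t_*-r^2)$ up to endpoints. So, under the hypotheses of Lemma \ref{wide}, for every $\bar\rho\le\sqrt T$,
\begin{equation}\label{loss}
V^{[t_*-r^2]}\ge V^{[t_*-\bar\rho^2]}-\frac1{32}-C\eps\sum_{k\ge0,\ 2^kr\le\bar\rho}(2^kr)^\gamma\qquad\text{on }E_r.
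\end{equation}

\begin{proposition}\label{sync}
There is $\eps_2>0$ such that the following hold for $T\le\kappa^6$.
\begin{enumerate}
\item[(a)] If $p>2$ and $\eps T^{\gamma/2}\le\eps_2$, then $V\ge\frac38$ on $M\times[0,T]$.
\item[(b)] Suppose $p=2$, $\eps\log(1/T)\le\eps_2$, and some point $(x_*,T)$ is fresh. Then $B(y,\sqrt T)\times[T/2,T]$ contains a fresh point for every $y\in M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $X=M$ and $\bar\rho=\sqrt T$, so that $V^{[t_*-\bar\rho^2]}=V^{[0]}\ge\frac12$. Let $r$ be dyadic with $\kappa r^2<T$, and assume $\cS(2r)$.

If $p>2$, the sum in \eqref{loss} and $r^\gamma$ are both at most $CT^{\gamma/2}$. For small $\eps_2$, every fresh point is therefore supplied at scale $r$, and Lemma \ref{spread} gives $\cS(r)$. By induction this holds for all small dyadic $r$, and \eqref{gap} gives (a).

If $p=2$, put $R_M=1+\operatorname{diam}M$. The sum in \eqref{loss} is at most $C\log(1/T)$ as long as $r\ge T/(4R_M)$. The same induction gives $\cS(r)$ for a dyadic $r\le T/(2R_M)$. Now (b) follows from \eqref{chain} with $W=R_M$.
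\end{proof}

\section{A Lower Bound for $v$ in the Critical Case}

We keep the notation of Section 4, and assume that $p=2$ and that $\Omega$ and the data are symmetric. The sum in \eqref{loss} now diverges as $r\to0$. We show that the true loss stays small near an orbit where $U^{[0]}$ is small.

\begin{proposition}\label{prot}
There is $\delta_0>0$, depending only on $\Omega,d,\tilde d,q$, with the following property. Let $O\subset M$ be an orbit, off the axis if $n\ge3$, and let $R>0$. Suppose $\eps$ is sufficiently small, depending also on $O$ and $R$. If $T\le\sqrt\eps$ and
\[U^{[0]}(x,t)\le\delta_0/\sqrt T\qquad\text{for }x\in M,\quad\dist(x,O)<R,\quad0\le t\le T,\]
then $V\ge\frac38$ on $O\times[0,T]$.
\end{proposition}

The proof takes up this section. Let $X=O$. Fix a dyadic $r$ with $\kappa r^2<T$, assume $\cS(2r)$, and let $(x_*,t_*)$ be fresh with $x_*\in X_r$. By Lemma \ref{spread}, induction and \eqref{gap}, it suffices to show that this point is supplied at scale $r$.

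Near $O$, let $\xi$ be the signed distance from $O$ in $M$. It is arc length on $M$ if $n=2$, and arc length along the meridians if $n\ge3$. Its level sets are orbits. The bands defined below lie within distance $CT^{1/4}$ of $O$. For small $\eps$, both $\xi$ and the bound on $U^{[0]}$ are therefore available on them. Let $O_*$ be the orbit of $x_*$.

We will choose $h\in(0,\frac18)$ and then $\delta\in(0,1)$, depending only on $\Omega,d,\tilde d,q$, and we set $\delta_0=\delta/8$. Constants that depend on $h$ are written $C_h$ or $c_h$. The symbol $o(1)$ denotes a quantity that tends to zero with $\eps$ for fixed $h,\delta$, uniformly in $r$, $(x_*,t_*)$ and the indices below. Put
\[\rho_j=(1-h)^{j/2}\sqrt{t_*},\qquad t_j=t_*-\rho_j^2,\]
so that $t_0=0$ and $t_{j+1}-t_j=h\rho_j^2$. Let $J$ be the first index with $\rho_J<r/\eps$.

Until the last step we assume $J\ge1$, so that $\rho_j\ge r/(2\eps)$ for $j\le J$. For these $j$, define
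\[w_j=W(\rho_j/2),\qquad\ell_j=\frac{hw_j}{30},\qquad K_j=\frac{\ell_j}{\rho_j},\qquad\psi_j=\delta\Big(\rho_0^{-1/3}\rho_j^{-2/3}+\frac r{\eps\rho_j^2}\Big),\]
and the bands
\[\Sigma_j^k=\{x\in M:\dist(x,O_*)<w_j-k\ell_j\},\qquad\Sigma_j=\Sigma_j^0.\]
From the definition of $W$, we have $(1-h)w_j\le w_{j+1}\le(1-h)^{1/3}w_j$. Hence $\Sigma_{j+1}\subset\Sigma_j^{10}$ and $\ell_{j+1}\ge\ell_j/2$. The definition of $\psi_j$ and summation of geometric series give
\begin{equation}\label{psi}
\psi_j\ge\frac\delta{\sqrt T},\qquad\rho_j\psi_j\le3\delta,\qquad\sum_{i\le j}\psi_i\le C_h\psi_j,\qquad\sum_{i\le J}\rho_i\psi_i\le C_h.
\end{equation}
Since $\rho_0^{1/3}\le\eps^{1/12}$, we also have
\[K_j^{-1}\le C_h(\rho_j^{1/3}+r/\rho_j)\le C_h\eps^{1/12}\rho_j\psi_j/\delta.\]
In particular $K_j\ge c_h\eps^{-1/12}$, and for each fixed $c>0$,
\begin{equation}\label{err}
K_j^{-1}+\eps^{-1}e^{-cK_j^2}=o(1)\,\rho_j\psi_j.
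\end{equation}
We prove by induction on $j<J$ that
\begin{equation}\label{claim}
U\le\psi_j\quad\text{on }\Sigma_{j+1}\times[t_j,t_{j+1}].
\end{equation}

\begin{lemma}\label{past}
Suppose $j\le J$ and \eqref{claim} holds for all smaller indices. Then
\[U^{[t_j]}\le\tfrac14\psi_j\quad\text{and}\quad V^{[t_j]}\ge\tfrac7{16}\qquad\text{on }\Sigma_j^1\times[t_j,t_*].\]
\end{lemma}

\begin{proof}
Let $i<j$. On $\Sigma_{i+1}\times(t_i,t_{i+1})$ we have $\mu\le\psi_i^2$. By Lemma \ref{ker}(a), this set contributes at most $C\rho_i\psi_i^2\le C\delta\psi_i$ to $\cN\mu$, and at most $\eps\rho_i^2\psi_i^2$ to $\eps\cP\mu$.

The complement of $\Sigma_{i+1}$ is at distance at least $\ell_{i+1}\ge K_i\rho_i/2$ from $\Sigma_j^1$. By \eqref{crude}, Lemma \ref{ker}(c) and \eqref{err}, the rest of $M\times(t_i,t_{i+1})$ contributes $o(1)\psi_i$ to $\cN\mu$ and $o(1)\rho_i\psi_i$ to $\eps\cP\mu$. Summing over $i$ and using \eqref{psi}, we get
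\[U^{[t_j]}\le\big(\tfrac18+C_h\delta+o(1)\big)\psi_j,\qquad V^{[t_j]}\ge\tfrac12-o(1).\]
It suffices to require $C_h\delta\le\frac1{16}$.
\end{proof}

The next lemma says that little reaction occurs in a short time interval. A sudden release of mass would make $u$ of order $s^{-1/2}$ after a time $s$, and the square of this function is not integrable at $s=0$.

\begin{lemma}\label{thin}
Suppose $j<J$ and \eqref{claim} holds for all smaller indices. Then, with $\omega=(\log\frac1h)^{-1/2}$,
\[\mu\big(B(y,\rho_j)\times(t_j,t_{j+1})\big)\le C\omega\rho_j^m\qquad\text{for all }y\in\Sigma_j^2.\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_j$, and denote the left side by $a\rho^m$. For small $\eps$ we have $B(y,K_0\rho)\subset\Sigma_j^1$. By symmetry, Lemma \ref{wide}(a) applies at every point of $O_*\times\{t_*\}$. Using it with $\rho/2$ in place of $\rho$, and covering $B(y,K_0\rho)$ by balls of radius $\rho$, we obtain
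\begin{equation}\label{fut}
\mu\big(B(y,K_0\rho)\times(t_j,t_j+\rho^2/2)\big)\le C\rho^m.
\end{equation}
Let $Y=B(y,2\rho)\times(t_j+2h\rho^2,t_j+\rho^2/2)$, and let $Z$ be the subset of $Y$ where $V<\frac14$. By Lemma \ref{past} and \eqref{tail}, the cylinder in \eqref{fut} contributes more than $\frac18$ to $\eps\cP\mu$ at each point of $Z$. The integral of this contribution over $Y$ is at most $C\eps\rho^{m+2}$. Hence $|Z|\le C\eps\rho^{m+2}$.

Let $\tilde U\le U$ be the contribution of $B(y,\rho)\times(t_j,t_{j+1})$ to $\cN\mu$. At time $t_j+s$, with $2h\rho^2<s<\rho^2/2$, the time lags involved lie in $[s/2,s]$. So \eqref{gauss} gives
\[\int_{B(y,2\rho)}\tilde U(\cdot,t_j+s)\,d\sigma\ge\frac{ca\rho^m}{\sqrt s},\qquad\sup_Y\tilde U\le\frac{Cah^{-n/2}}\rho.\]
By the Cauchy--Schwarz inequality, $\iint_Y\tilde U^2\ge ca^2\rho^m\log\frac1{4h}$. Therefore
\[C\rho^m\ge\mu(Y)\ge4^{-q}\iint_{Y\setminus Z}\tilde U^2\ge a^2\rho^m\Big(c\log\frac1h-C\eps h^{-n}\Big).\]
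For small $\eps$ this gives $a\le C\omega$.
\end{proof}

To pass from this integral bound to a pointwise one, we use the fact that orbits locally separate $M$.

\begin{lemma}\label{wall}
Under the hypotheses of Lemma \ref{thin}, \eqref{claim} holds for the index $j$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_j$, and define a symmetric measure on $M$ by
\[\nu(E)=\mu\big((E\cap\Sigma_j^2)\times(t_j,t_{j+1})\big).\]
Lemma \ref{thin} and a covering argument give $\nu(B(y,s))\le C\omega s^m$ for all $y\in M$ and $s\ge\rho$. Apply the weak type $(1,1)$ inequality for the Hardy--Littlewood maximal function to the restriction of $\nu$ to $B(y_0,2\rho)$. It shows that, with a larger $C$, every ball $B(y_0,\rho)$ contains a point $y$ such that
\begin{equation}\label{good}
\nu(B(y,s))\le C\omega s^m\qquad\text{for all }s>0.
\end{equation}
The whole orbit of $y$ then satisfies \eqref{good}.

We use this for two points $y_0$ with $\xi(y_0)-\xi(x_*)=\pm(w_j-5\ell_j)$. Since $\rho\le\ell_j$, the two resulting orbits bound an open band $\Gamma$ with $\Sigma_j^6\subset\Gamma\subset\Sigma_j^4$. Put $\zeta(x)=\dist(x,\partial\Gamma)$. By \eqref{good},
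\begin{equation}\label{good2}
\nu(B(x,s))\le C\omega s^m\qquad\text{for }x\in\Gamma,\quad s\ge\zeta(x)/2.
\end{equation}

Let $x\in\Gamma$ and $t_j\le t\le t_{j+1}$. We split $M\times(t_j,t)$ into three parts. The part outside $\Sigma_j^2$ is at distance at least $2\ell_j$ from $x$. It contributes $o(1)\psi_j$ to $\cN\mu(x,t)$, by \eqref{crude}, Lemma \ref{ker}(c) and \eqref{err}. The part over $\Sigma_j^2$ and outside $Q(x,t,\zeta(x)/2)$ contributes at most $C_1\omega/\zeta(x)$, by \eqref{good2} and Lemma \ref{ker}(b). Call the remaining part $Q'$. Lemmas \ref{past} and \ref{ker}(a) now give
\begin{equation}\label{three}
U(x,t)\le\frac5{16}\psi_j+\frac{C_1\omega}{\zeta(x)}+C\min\{\zeta(x),\rho\}\sup_{Q'}U^2.
\end{equation}

We claim that
\[U<\Psi:=\frac{\psi_j}2+\frac{2C_1\omega}\zeta\qquad\text{on }\Gamma\times[t_j,t_{j+1}].\]
This holds at $t=t_j$ by Lemma \ref{past}. It holds near $\partial\Gamma$ because $U$ is bounded. If it fails, there is a first time $t$ and a point $x\in\Gamma$ with $U(x,t)=\Psi(x)$. On $Q'$ we then have $U\le2\Psi(x)$. Also $\min\{\zeta(x),\rho\}\Psi(x)\le C(\delta+\omega)$, by \eqref{psi}. So \eqref{three} gives
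\[\Psi(x)\le\tfrac58\Psi(x)+C_2(\delta+\omega)\Psi(x),\]
where $C_2$ does not depend on $h$ or $\delta$. We choose $h$ so that $C_2\omega\le\frac18$. We then choose $\delta$ so that $C_2\delta\le\frac18$ and the requirement in Lemma \ref{past} is met. This is a contradiction, and the claim follows.

On $\Sigma_{j+1}\subset\Sigma_j^{10}$ we have $\zeta\ge4\ell_j$. There $\Psi\le\psi_j/2+C/(K_j\rho_j)\le\psi_j$, by \eqref{err}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prot}:}
If $J\ge1$, Lemma \ref{wall} proves \eqref{claim} for all $j<J$. For small $\eps$ we have $2r\le\rho_J\le\ell_J$, so $E_r\subset\Sigma_J^1\times[t_J,t_*]$. Lemma \ref{past} gives $V^{[t_J]}\ge\frac7{16}$ on $E_r$. If $J=0$, the same bound holds because $V^{[0]}\ge\frac12$. In both cases, \eqref{loss} with $\bar\rho=\rho_J<r/\eps$ yields
\[V^{[t_*-r^2]}\ge\frac7{16}-\frac1{32}-C\eps\log\frac1\eps\ge\frac38\qquad\text{on }E_r.\]
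Thus $(x_*,t_*)$ is supplied at scale $r$. None of the smallness conditions on $\eps$ depends on $r$, so the induction continues through all dyadic scales. \hfill$\square$

\section{Proof of the Main Results}

\subsection{Blow-up}
We may assume $R\le1$. Suppose $u_0\ge b$ in $\Omega(x_1,R)$ and $(L+1)\sqrt T\le R/2$. By \eqref{gauss},
\[U\ge U^{[0]}\ge cA^{q\alpha}b\quad\text{on }B(x_1,R/2)\times(0,T).\]
If $B(x_1,\sqrt T)\times[T/2,T]$ contains a fresh point, then Lemma \ref{kap}(b) gives $A^{q\alpha}b\,T^{\alpha/2}\le C_3$. We now define $T$ by $A^{q\alpha}b\,T^{\alpha/2}=2C_3$, that is,
\[\sqrt T=\frac{(2C_3)^{p-1}}{A^qb^{p-1}}.\]
If $T<T_{\max}$ and $(L+1)\sqrt T\le R/2$, it follows that
\begin{equation}\label{burnt}
B(x_1,\sqrt T)\times[T/2,T]\ \text{ contains no fresh point.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{super}:}
Since $\alpha+\gamma=1$, we have $\eps T^{\gamma/2}=C/(A^{q+1}b^{p-2})$. If $C_0$ is large, the hypotheses give $T\le\kappa^6$, $(L+1)\sqrt T\le R/2$ and $\eps T^{\gamma/2}\le\eps_2$. If $T<T_{\max}$, then Proposition \ref{sync}(a) contradicts \eqref{burnt}. Hence $T_{\max}\le T$. \hfill$\square$

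\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Here $\eps=A^{-q-1}$ and $\sqrt T=2C_3/(bA^q)$. As $A\to\infty$, each of $\eps$, $T/\sqrt\eps$ and $\eps\log(1/T)$ tends to zero. So for large $A$ the smallness conditions on $\eps$ and $T$ in Propositions \ref{sync} and \ref{prot} hold, and $(L+1)\sqrt T\le R/2$.

Put $\beta=\delta_0/(4C_3)$, and let $O$ be the orbit of $x_2$. By symmetry, $u_0\le\beta b$ within distance $R$ of $O$. For $\dist(x,O)<R/2$, $t\le T$ and large $A$, \eqref{gauss} gives
\[U^{[0]}(x,t)\le A^q\big(\beta b+Cb'e^{-cR^2/T}\big)\le2\beta bA^q=\delta_0/\sqrt T.\]
Suppose $T<T_{\max}$. By Proposition \ref{prot}, the point $(x_2,T)$ is fresh. Then Proposition \ref{sync}(b), with $y=x_1$, contradicts \eqref{burnt}. Hence $T_{\max}\le T$. Since $0\le v\le A$, it is $u$ that becomes unbounded. \hfill$\square$

\subsection{Global Existence}

\noindent{\bf Proof of Theorem \ref{sub}:}
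Suppose $T_{\max}<\infty$. By moving the time origin forward, we may assume $T_{\max}=\tau^2$ with $\tau$ as small as we wish. In this proof $C$ may depend on $D,\tilde D,\lambda,\Lambda$, but not on $\tau$. The constant $C_*$ may also depend on $\varphi$ and on the solution at the new origin.

Fix a pair for which $V'_{i,j}$ holds, and use the kernels belonging to $u_j$ and $v_i$. Put
\[z=u_j+v_i+1,\qquad g_2=\Lambda z-F_i\ge0,\qquad g=\lambda g_2+\Lambda z.\]
Then $G_j^+\le g$. The comparison principle, applied to $e^{-\Lambda t}(u_j+1)$ and to $v_i$, gives
\begin{equation}\label{comp}
u_j\le C_*+C\cN G_j^+\le C_*+C\cN g,\qquad v_i\le C_*+\Lambda\cP z.
\end{equation}
For $T<\tau^2$, let
\[\Theta=1+\sup_{M\times[0,T]}v_i+\sup_{x\in M,\ t\le T,\ \rho\le\tau}\rho^{-m}g(Q(x,t,\rho))<\infty.\]
By covering, $g(Q(x,t,\rho))\le C\Theta\rho^m$ for $t\le T$ and all $\rho>0$.

By Lemma \ref{ker}(b), the complement of $Q(x,t,2\rho)$ contributes at most $C\Theta/\rho$ to $\cN g$ on $Q(x,t,\rho)$. By Fubini's theorem and $\int_MN\,d\sigma\le Cs^{-1/2}$, the contribution of $Q(x,t,2\rho)$ has integral at most $C\rho\,g(Q(x,t,2\rho))$ over $Q(x,t,\rho)$. Hence
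\[z(Q(x,t,\rho))\le C_*\rho^{m+2}+C\Theta\rho^{m+1}\qquad\text{for }\rho\le2\tau.\]
Apply Lemma \ref{ker}(c) on the intervals $(t-4\rho^2,t-\rho^2)$ with $\rho=2^{-k}\tau$, and sum over $k\ge0$. This gives $\cP z\le C_*+C\tau\Theta$, and \eqref{comp} gives a bound of the same form for $v_i$. Lemma \ref{fuel}, with $g_1=\Lambda z$, then yields $\Theta\le C_*+C\tau\Theta$. So $\Theta\le C_*$ if $\tau$ is small.

It follows that $v$ is bounded, and that $G_j^+(Q(x,t,\rho))\le C_*\rho^m$ for every $j$. Let $S=1+\sup_{\Omega\times[0,T]}|u|$. By ($V'_{i,j}3$) and Lemma \ref{ker}(a),(b),
\[\cN G_j^+\le C_*(S^p\rho+\rho^{-1})\qquad\text{on }M\times[0,T]\]
for every $\rho>0$. By the maximum principle, the same bound holds in $\Omega$. Taking $\rho=S^{-p/2}$ and using \eqref{comp}, we get $S\le C_*S^{p/2}$. Since $p<2$, $S$ is bounded independently of $T$. This contradicts $T_{\max}<\infty$. \hfill$\square$

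\medskip
\noindent{\bf Proof of Proposition \ref{small}:}
Let $A=\sup v_0$ and $f=u^2v^q$, and suppose $T_{\max}<\infty$. Move the time origin so that $T_{\max}\le1$. Suppose $f(Q(x,t,\rho))\le a\rho^m$ for all cylinders, and let $S=\sup_{\Omega\times[0,T]}u$ with $T<T_{\max}$. As above,
\[S\le C_*+C\inf_{\rho>0}\big(A^qS^2\rho+a/\rho\big)\le C_*+C(aA^q)^{1/2}S.\]
So $u$ is bounded if $aA^q$ is small, which is a contradiction. By Lemma \ref{fuel} we may always take $a=CA$, and this proves the first assertion.

In the radial case, $f$ depends only on $t$ and $\int_0^{T_{\max}}f\,dt\le A$. Moving the origin close to $T_{\max}$ then makes $a$ as small as we wish. \hfill$\square$

\section{Examples and Open Questions}

\noindent{\bf Example 1.} Consider the problem posed in \cite{SM}, which is \eqref{sys} with $p=q=2$ and $d=\tilde d=1$. Let $\Omega$ be a planar domain or a domain of revolution, for instance a ball. Choose $x_1,x_2\in M$ on different orbits, off the axis if $n\ge3$. For small $R$ there is a smooth positive symmetric function $\phi$ on $\overline\Omega$ with $\phi\ge2$ in $\Omega(x_1,R)$ and $\phi\le\beta/2$ in $\Omega(x_2,R)$.

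Let $A\ge A_0$, where $A_0$ is given by Theorem \ref{main} with $b=1$ and $b'=1+\sup\phi$. Take $\chi\in C_c^\infty([0,1))$ with $\chi(0)=0$ and $\chi'(0)=1$, and set
\[v_0=A,\qquad u_0(x)=\phi(x)+\theta\,\chi\Big(\frac{\dist(x,M)}\theta\Big)\Big(\frac{\partial\phi}{\partial\eta}-A^2\phi^2\Big)(\bar x),\]
where $\bar x$ is the point of $M$ nearest to $x$. Then $u_0=\phi$ and $\partial u_0/\partial\eta=u_0^2v_0^2$ on $M$. For small $\theta>0$ these data are smooth and positive, and they satisfy the hypotheses of Theorem \ref{main}. The solution blows up no later than $C_0A^{-4}$.

\medskip
\noindent{\bf Example 2.} The case $p=2$, $q=1$ of \eqref{sys} is the cubic autocatalytic step $2\mathcal U+\mathcal V\to3\mathcal U$ of the Brusselator and Gray--Scott models. If both species diffuse in $\Omega$, solutions are global \cite{Ma,HMP}. They are also global if the substrate $\mathcal V$ diffuses in $\Omega$ and the autocatalyst $\mathcal U$ diffuses on $M$ \cite{SM}. With the substrate on $M$ and the autocatalyst in $\Omega$, Theorem \ref{main} gives blow-up. For the quadratic step $\mathcal U+\mathcal V\to2\mathcal U$ in this last arrangement, Theorem \ref{sub} gives global existence.

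\medskip
Two questions remain open for $p=2$. First, we have not proved blow-up on domains without rotational symmetry when $n\ge3$. The obstruction lies in Lemma \ref{wall}, which needs a closed hypersurface of $M$ on which \eqref{good} holds. Second, our argument is indirect, and it does not determine the location, rate or profile of the singularity.

\end{document}
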